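\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\p}{\partial}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Di}{\mathsf{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{Correlation functions of twist fields in the massive Dirac theory\\ from the Ernst equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Correlation functions of twist fields in the two-dimensional massive Dirac theory are known to obey integrable equations in the positions of the fields. We show that at finite temperature they also obey an integrable equation in the mass and the chemical potential. It is the matrix Ernst equation of general relativity, and the correlation function is the conformal factor of the metric. The equation closes in two variables for any number of twist fields at fixed positions. It needs no parity invariance, and it holds for $U(N)$ twist fields with non-commuting monodromies. We find the boundary conditions at zero and infinite mass, which are elementary for $U(1)$ twist fields, and prove that they select exactly one solution. This determines the thermal correlation functions, including their normalisation, and hence also the relevant solution of the sinh-Gordon equation of Doyon and Silk. The equations come from two symmetries of the Dirac equation that change the mass. In more general translation-invariant Gaussian states the same symmetries give Yang's self-duality equation.
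\end{abstract}

\tableofcontents

\section{Introduction}

Twist fields in free fermion models have non-trivial correlation functions that solve integrable differential equations. In the vacuum this was found for the Ising model in \cite{WMTB} and for the Dirac theory in \cite{SMJ,Pal,BL}; see \cite{BMW} for a recent rigorous link with the sine-Gordon model. Using the doubling method of \cite{FZ}, Doyon and Silk \cite{DS} showed that two-point functions of $U(1)$ twist fields $\sigma_\alpha$ are governed by the sinh-Gordon equation in Gaussian states that are invariant under translations and parity. At finite temperature their parity condition requires $2\alpha\in\Z$. Silk \cite{Silk} treated two different twist parameters, assuming rotation invariance as well. On the cylinder, Lisovyy \cite{Lis} derived deformation equations for any number of $U(1)$ twist fields and a Fredholm determinant for two. Large-distance expansions in mixed states were given by Chen \cite{Chen}.

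All these differential equations act on the positions of the fields. The number of independent variables therefore grows with the number of fields, and the equations do not close at equal times. They also do not contain the temperature, so they cannot tell which solution is the correlation function. Doyon and Silk asked for the missing initial conditions, which were known in the Ising case \cite{DG}. They also asked for an extension to nonabelian twist fields, and for thermal expectation values.

In this paper we address these three questions for Gibbs states by keeping the positions fixed and varying the mass $m$ and the chemical potential $\mu$. This gives an equation in two variables, whatever the number of fields. Its boundary lies at $m=0$ and $m=\infty$, where the theory is solved.

To state the results, take $N$ copies of the Dirac field at inverse temperature $\beta$ and chemical potential $\mu=i\kappa$. Insert twist fields with arbitrary monodromies $M_1,\dots,M_n\in U(N)$ at distinct points $w_1,\dots,w_n$ of the thermal cylinder, where $w=x+iy$. List all eigenvalues different from $1$ of these matrices as $e^{2\pi i\alpha_j}$, with $0<\alpha_j<1$ and $j=1,\dots,r$. Let $a_j$ be the position of the field to which $j$ belongs. Put
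\[
\alpha=\diag(\alpha_j),\qquad a=\diag(a_j),\qquad X=\tfrac12(a+\bar a),
\]
and let $\Pi_p$ be the projection on the indices belonging to $w_p$.

We write $\tau$ for the correlation function, and $\tau_S$ for the one in which $\alpha_j$ is replaced by $\alpha_j-1$ for $j$ in a subset $S$. All twist parameters in $(-1,1)$ are covered in this way. The unknown in our equation is an $r\times r$ matrix $\Lambda$. Its diagonal entries are $\tau_{\{j\}}/\tau$, and its other entries are the corresponding ratios for the fermionic descendents of \cite{DS}. Precise definitions are in Section \ref{sec:model}. Let
\begin{equation}\label{defJ}
J=\frac1m\,e^{-\kappa\bar a}\Lambda\,e^{-\kappa a},\qquad
A=-\frac m2J^{-1}\p_mJ,\qquad B=-\frac12J^{-1}\p_\kappa J .
\end{equation}

\begin{theorem}\label{th1}
For $m>0$ and $\kappa\in\R$ the matrix $J$ is Hermitian and positive, and it solves the Ernst equation
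\begin{equation}\label{ernst}
\p_m\big(mJ^{-1}\p_mJ\big)+m\,\p_\kappa\big(J^{-1}\p_\kappa J\big)=0 .
\end{equation}
The correlation functions are obtained from it by
\begin{equation}\label{taueq}
m\,\p_m\log\tau=\tr A^2-m^2\tr(B^2-X^2),\qquad
\p_\kappa\log\tau=2\tr(AB-\alpha X),
\end{equation}
and by $\tau_S=\tau\det\Lambda_S$, where $\Lambda_S$ is the principal submatrix on $S$. These relations continue analytically to real chemical potentials with $|\mu|<m$.
\end{theorem}

Equation \eqref{ernst} describes stationary axisymmetric vacuum space-times \cite{Ernst,BZ}, here with Weyl coordinates $(m,\kappa)$. Up to an elementary factor, \eqref{taueq} is the quadrature that gives the conformal factor of the metric.

The boundary data are the matrix
\begin{equation}\label{Linf}
\Lambda_\infty=\diag\Big(m^{1-2\alpha_j}\frac{\Gamma(\alpha_j)}{\Gamma(1-\alpha_j)}\Big)
\end{equation}
and a subspace $V(\kappa)\subset\C^r$ built from the zero modes of the massless theory. This subspace is locally constant outside a discrete set of exceptional values of $\kappa$. For $U(1)$ twist fields it is given by the elementary formula \eqref{rodvec}.

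\begin{theorem}\label{th2}
The matrix $J$ is the only smooth positive Hermitian solution of \eqref{ernst} on $m>0$, $\kappa\in\R$ with the following properties.
\begin{itemize}
\item[(i)] $\Lambda$ has period $2\pi/\beta$ in $\kappa$.
\item[(ii)] $\Lambda_\infty^{-1/2}\Lambda\Lambda_\infty^{-1/2}\to1$ as $m\to\infty$, uniformly in $\kappa$.
\item[(iii)] $C^{-1}\le J\le Cm^{-2}$ for some $C$, when $m\le1$ and $0\le\kappa\le2\pi/\beta$.
\item[(iv)] For each non-exceptional $\kappa$, the ratio of $v^\dag Jv$ to $|v|^2+m^{-2}\dist(v,V(\kappa))^2$ stays between two positive constants, for all $v\ne0$ and $m\le1$.
\end{itemize}
\end{theorem}

The constant of integration in \eqref{taueq} is fixed by the vacuum expectation values as $m\to\infty$. The two theorems therefore determine every $\tau_S$. The same matrix carries the dependence on the positions.

\begin{theorem}\label{th3}
With $\p_p=\p/\p w_p$ and $\bar\p_q=\p/\p\bar w_q$,
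\begin{equation}\label{pos}
\bar\p_q\big(J^{-1}\p_pJ\big)=\frac{m^2}4\big[\Pi_p,J^{-1}\Pi_qJ\big],\qquad
\p_p\bar\p_q\log\tau=\frac{m^2}4\tr\big(\Pi_p\Pi_q-\Pi_pJ^{-1}\Pi_qJ\big).
\end{equation}
\end{theorem}

These equations have the form found in \cite{SMJ,Lis}, and they contain the thermal sinh-Gordon equations of \cite{DS}. We derive them for nonabelian twist fields, so that Theorem \ref{th2} can be read as a choice of their solution. Finally, Theorem \ref{th4} in Section \ref{sec:gge} extends the equations for $J$ to translation-invariant Gaussian states that are not thermal.

Several ingredients come from elsewhere. The canonical solutions, and the method of comparing their local expansions, are due to Sato, Miwa and Jimbo \cite{SMJ}. Differential equations involving the chemical potential appear for the impenetrable Bose gas in \cite{IIKS}. Geometrically, our construction is a Nahm transform that produces an axially symmetric periodic monopole. For such transforms see \cite{CK}; for Aharonov--Bohm fluxes as Nahm data see \cite{FP}; and for the relation of self-duality to $tt^*$ geometry and to the Ernst equation see \cite{CGV} and \cite{Wit} respectively. The expression of the density of zero modes as a Laplacian is familiar from instanton theory \cite{CG}. The uniqueness proof follows the harmonic map approach to black holes \cite{Wei}. To our knowledge, the Ernst equation for twist field correlation functions, the formulae \eqref{taueq} and the characterisation in Theorem \ref{th2} are new.

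Section \ref{sec:model} defines the correlation functions through the twisted Dirac operator. Section \ref{sec:ward} introduces the two symmetries and derives the equations for $J$, and Section \ref{sec:cor} derives those for $\tau$. Section \ref{sec:bc} treats the boundary conditions and the $U(1)$ examples. Section \ref{sec:gge} deals with other states, and Section \ref{sec:sum} concludes. Two analytic points are proved in the appendix.

\section{The model and its twist fields}\label{sec:model}

\subsection{Dirac fermions at finite temperature}

We follow the conventions of \cite{DS} and write $D_\pm=\p_x\pm i\p_y$ and $\Delta=D_+D_-$. Let $\psi(w)$ and $\chi(w)$ be correlation functions with one insertion of $\Psi_R^\dag(w)$ and $\Psi_L^\dag(w)$ respectively. They take values in $\C^N$ and satisfy
\begin{equation}\label{dirac}
D_+\psi=m\chi,\qquad D_-\chi=m\psi .
\end{equation}
Equivalently, $\Delta\psi=m^2\psi$ and $\chi=D_+\psi/m$.

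The twist field at $w_p$ creates a cut running to the right, across which these functions jump by $M_p$. To the left of all twist fields the KMS condition reads
\begin{equation}\label{kms}
\psi(w+i\beta)=-e^{-i\beta\kappa}\psi(w),
\end{equation}
and likewise for $\chi$. Thus $\psi$ and $\chi$ are sections of a flat unitary bundle on the punctured cylinder. Multiplication by $e^{i\kappa y}$ identifies this bundle with the one at $\kappa=0$ and turns $D_\pm$ into $D_\pm\pm\kappa$.

Near each $w_p$ we fix an orthonormal frame that diagonalises the local monodromy. The vector with eigenvalue $e^{2\pi i\alpha_j}$ is denoted $e_j$, and we call $j$ a channel. Components with eigenvalue $1$ are called untwisted. Locally the twist field is a product of $U(1)$ fields $\sigma_{\alpha_j}$. No relation is assumed between the frames at different points.

\subsection{Local expansions}

In channel $j$ put $\xi=(a_j-w)/2$, which is the variable $-iz$ of \cite{DS}. Then $D_-=-\p_\xi$ and $D_+=-\p_{\bar\xi}$. For $\nu\notin\Z$ let
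\[
\phi_\nu=\xi^\nu\sum_{k\ge0}\frac{\Gamma(\nu+1)}{k!\,\Gamma(\nu+k+1)}\,(m^2|\xi|^2)^k ,
\]
and let $\bar\phi_\nu$ be its complex conjugate. Term by term one finds
\begin{equation}\label{rules}
\begin{gathered}
\p_\xi\phi_\nu=\nu\phi_{\nu-1},\qquad \p_{\bar\xi}\phi_\nu=\frac{m^2}{\nu+1}\phi_{\nu+1},\\
(2\xi\p_\xi-m\p_m)\phi_\nu=2\nu\phi_\nu,\qquad (2\bar\xi\p_{\bar\xi}-m\p_m)\phi_\nu=0 .
\end{gathered}
\end{equation}
By Fourier expansion in the angle, the $e_j$ component of any solution of $\Delta\psi=m^2\psi$ near $a_j$ is
\begin{equation}\label{expansion}
\sum_{\nu\in\alpha_j+\Z}c_\nu\phi_\nu+\sum_{\nu\in-\alpha_j+\Z}\tilde c_\nu\bar\phi_\nu .
\end{equation}

We call the solution \emph{tame} if $\psi$ and $\chi$ are square integrable near every twist field. This means that the untwisted components are regular, that $c_\nu=0$ for $\nu<\alpha_j-1$, and that $\tilde c_\nu=0$ for $\nu<1-\alpha_j$. The singular terms of a tame solution are $\rho_j\,\xi^{\alpha_j-1}$ in $\psi$ and $\ell_j\,\bar\xi^{-\alpha_j}$ in $\chi$, where
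\begin{equation}\label{rhoell}
\rho_j=c_{\alpha_j-1},\qquad \ell_j=-\frac{1-\alpha_j}m\,\tilde c_{1-\alpha_j}.
\end{equation}
A tame solution is \emph{admissible} if it is also square integrable at the two ends of the cylinder. Fourier expansion in $y$ shows that it then decays at least like $e^{-m|x|}$, together with its derivatives.

\subsection{The canonical solutions}\label{sec:canon}

We use the inner product $\bra u,v\ket=\int u^\dag v\,dx\,dy/4\pi$. Integral kernels are taken with respect to $dx\,dy$.

Let $\HH$ be the closure, in the norm $(\|u\|^2+\|\nabla u\|^2)^{1/2}$, of the smooth sections with compact support away from the twist fields. Let $\HH_\pm$ be the space of $u\in L^2$ with $D_\pm u\in L^2$. By Appendix \ref{app:dom}, modulo $\HH$ an element $u\in\HH_+$ consists only of singular terms $\rho_j(u)\xi^{\alpha_j-1}e_j$, and an element $v\in\HH_-$ only of terms $\ell_j(v)\bar\xi^{-\alpha_j}e_j$. Green's formula is
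\begin{equation}\label{green}
\bra v,D_+u\ket+\bra D_-v,u\ket=\ell(v)^\dag\rho(u).
\end{equation}

Consider the Dirac operator $\Di(u,v)=(mu-D_-v,\;mv-D_+u)$ on $\HH_+\oplus\HH_-$. For $S\subset\{1,\dots,r\}$ we impose
\begin{equation}\label{domS}
\rho_j(u)=0\quad(j\notin S),\qquad \ell_j(v)=0\quad(j\in S).
\end{equation}
These conditions express the operator product expansions of the fermions with $\sigma_{\alpha_j}$ and with $\sigma_{\alpha_j-1}$ respectively \cite{DS}. They are maximal isotropic for the boundary form given by \eqref{green}. Hence $\Di-m$ is skew-adjoint on this domain, and $\Di$ has an inverse $G_S$ of norm at most $1/m$. We write $G=G_\emptyset$.

If $W^0\in\HH_+\oplus\HH_-$ has prescribed coefficients $\rho$, then $W^0-G\Di W^0$ is the unique admissible solution with these coefficients. It depends smoothly on $m$ and $\kappa$, which enter $\Di$ as bounded perturbations. It also depends smoothly on the positions. Indeed, a twist field can be moved by a diffeomorphism that is a translation near it. This changes $\Di$ by a first-order operator supported in an annulus, which is bounded on the domain by elliptic regularity.

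We define $\Lambda$ by requiring $\ell=\Lambda\rho$ for all admissible solutions. From now on $W=(\psi,\chi)$ denotes the row of $r$ admissible solutions normalised by
\begin{equation}\label{norm}
\rho(\psi)=e^{-\kappa a}.
\end{equation}
Its coefficients $c_{\alpha+k}$ and $\tilde c_{-\alpha+k}$ are $r\times r$ matrices, with rows labelled by the channels. Taking $u=\psi$ and $v=\chi$ in \eqref{green} gives $m\bra W,W\ket=e^{-\kappa\bar a}\Lambda^\dag e^{-\kappa a}$. Hence $\Lambda$ is Hermitian and
\begin{equation}\label{gram}
J=\bra W,W\ket>0 .
\end{equation}

If $U=(u,v)$ has $\rho(u)=0$, then \eqref{green} gives $m\bra W,U\ket=\bra\chi,mv-D_+u\ket$. We apply this to the following three choices of $U$:
\[
\p_mW,\qquad (\p_\kappa+w)W,\qquad xW-WX .
\]
For these, $mv-D_+u$ equals $-\chi$, $0$ and $-\psi$ respectively. Adding the adjoint identity in the first two cases, we obtain
\begin{equation}\label{AB}
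JA=\bra\chi,\chi\ket,\qquad JB=\bra W,xW\ket,\qquad mJ(B-X)=-\bra\chi,\psi\ket .
\end{equation}
We also need the first subleading coefficient, in the form
\begin{equation}\label{defTheta}
\Theta=\tfrac12\,\alpha\,e^{\kappa a}\,c_\alpha(\psi).
\end{equation}

\subsection{Large mass}

For a single channel on the plane, the decaying solution with $\rho=1$ is
\[
(\psi_0,\chi_0)=\frac{2m^{1-\alpha}}{\Gamma(1-\alpha)}
\Big(K_{1-\alpha}(2m|\xi|)\,(\xi/|\xi|)^{\alpha-1},\;K_\alpha(2m|\xi|)\,(\xi/|\xi|)^{\alpha}\Big).
\]
Using $\int_0^\infty K_\nu(t)^2\,t\,dt=\pi\nu/(2\sin\pi\nu)$, its squared norm is $m^{-2\alpha}\Gamma(\alpha)/\Gamma(1-\alpha)$, and $\chi_0$ carries the fraction $\alpha$ of it. Angular integration gives $\bra\chi_0,\psi_0\ket=0$.

Cut these solutions off radially at a fixed distance, and use them, multiplied by $e^{-\kappa a}$, as $W^0$. Then $\|\Di W^0\|$ is exponentially small in $m$, and so is $\|W-W^0\|$. By \eqref{gram} and \eqref{AB}, for some $c>0$,
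\begin{equation}\label{large}
\Lambda-\Lambda_\infty,\quad A-\alpha,\quad B-X,\quad \Theta\ =\ O(e^{-cm}),
\end{equation}
locally uniformly in $\kappa$ and in the positions. The estimate for $\Theta$ holds because $c_\alpha\phi_\alpha$ is an entire angular Fourier component of $\psi$, and this component is absent from $\psi_0$.

\subsection{Definition of the correlation functions}

A correlation function of twist fields is a ratio of Dirac determinants \cite{Pal,Lis}. Its logarithmic derivative with respect to $m$ is therefore the trace of the Green function, as used for instance in \cite{CFH}. We take this standard identification as the definition.

Let $t_S(w)$ be the matrix trace, at coincident points, of the difference between $G_S$ and the untwisted Green function of the plane, in a local flat frame. It has limits $t_\pm$ as $x\to\pm\infty$. We set
\begin{equation}\label{deftau}
\p_m\log\tau_S=\int\big(t_S(w)-t_{{\rm sgn}\,x}\big)\,dx\,dy,\qquad \tau=\tau_\emptyset .
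\end{equation}
If the total twist is trivial then $t_+=t_-$, and the subtraction is the division by the partition function. Otherwise it also removes the infinite free energy of the string running from $x=0$ to $+\infty$.

We normalise $\tau_S$ by clustering: as $m\to\infty$, its ratio to the product of the vacuum expectation values tends to $1$. These values are $\mathsf c_\alpha m^{\alpha^2}$, where $\mathsf c_\alpha^{-1}$ is the product of the Barnes functions at $1+\alpha$ and $1-\alpha$ \cite{LZ,DS}. We only use
\begin{equation}\label{rec}
\mathsf c_{\alpha-1}/\mathsf c_\alpha=\Gamma(\alpha)/\Gamma(1-\alpha).
\end{equation}
Section \ref{sec:cor} shows that the integral \eqref{deftau} converges and that this normalisation is possible.

\section{Ward identities}\label{sec:ward}

\subsection{Two symmetries that change the mass}

Define
\begin{equation}\label{LL}
L=(\p_\kappa+w)D_--m\p_m,\qquad \bar L=(\bar w-\p_\kappa)D_+-m\p_m .
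\end{equation}
Both operators satisfy $[\Delta-m^2,\,\cdot\,]=2(\Delta-m^2)$, so they map families of solutions to families of solutions. They respect the jumps across the cuts. They also respect \eqref{kms}, because the shift of $w$ by $i\beta$ compensates the derivative of $e^{-i\beta\kappa}$. On the bundle at $\kappa=0$ the two brackets in \eqref{LL} become $\p_\kappa+x$ and $x-\p_\kappa$, so square integrability at the ends is preserved too.

The operators $D_\pm$, $\p_p$ and $\bar\p_p$ have the same properties. Consequently, any tame combination of these six operators applied to $\psi$ is admissible, and is determined by its coefficient $\rho$. The rest of this section uses only this fact and the invertibility of $J$.

In channel $j$ we have $L=-(\p_\kappa+a_j)\p_\xi+2\xi\p_\xi-m\p_m$. By \eqref{rules}, $L$ acts on the coefficients in \eqref{expansion} as
\begin{equation}\label{Laction}
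\begin{aligned}
c_\nu&\mapsto-(\nu+1)(\p_\kappa+a)c_{\nu+1}+(2\nu-m\p_m)c_\nu,\\
\tilde c_\nu&\mapsto-\frac{m^2}\nu(\p_\kappa+a)\tilde c_{\nu-1}-m\p_m\tilde c_\nu .
\end{aligned}
\end{equation}
The action of $\bar L$ is obtained by exchanging $c$ with $\tilde c$ and replacing $\p_\kappa+a$ by $\bar a-\p_\kappa$. The lowest coefficients of $\psi$ are
\begin{equation}\label{lowest}
c_{\alpha-1}=\rho=e^{-\kappa a},\qquad c_\alpha=2\alpha^{-1}\rho\,\Theta,\qquad
b:=\tilde c_{1-\alpha}=-m^2(1-\alpha)^{-1}e^{\kappa\bar a}J .
\end{equation}

\subsection{The Ernst equation}

Since $(\p_\kappa+a)\rho=0$, the solution $L\psi$ is tame. Its coefficient $c_{\alpha-1}$ is $2\rho(\alpha-1-\p_\kappa\Theta)$. This gives the first Ward identity,
\[
L\psi=2\psi\,(\alpha-1-\p_\kappa\Theta).
\]
The coefficient $\tilde c_{1-\alpha}$ of the left-hand side is $-m\p_mb=2b(A-1)$. As $b$ is invertible,
\begin{equation}\label{Thetak}
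\p_\kappa\Theta=\alpha-A .
\end{equation}

The solution $\bar L\psi$ is not tame. It has one forbidden coefficient,
\[
\tilde c_{-\alpha}=-(1-\alpha)(\bar a-\p_\kappa)b=-2(1-\alpha)\,bB .
\]
The only forbidden coefficient of $D_+\psi$ is $\tilde c_{-\alpha}=-(1-\alpha)b$. Hence $\bar L\psi-2(D_+\psi)B$ is tame. Its coefficient $c_{\alpha-1}$ is $-m\p_m\rho=0$, so it vanishes. This is the second Ward identity,
\[
\bar L\psi=2(D_+\psi)B .
\]
Comparing the coefficients $c_\alpha$ on the two sides, we find
\[
-m^2\alpha^{-1}(\bar a+a)\rho-2m\,\alpha^{-1}\rho\,\p_m\Theta=-2m^2\alpha^{-1}\rho B ,
\]
that is,
\begin{equation}\label{Thetam}
\p_m\Theta=m(B-X).
\end{equation}
The compatibility condition of \eqref{Thetak} and \eqref{Thetam} is
\begin{equation}\label{ernstAB}
\p_mA+m\,\p_\kappa B=0 ,
\end{equation}
which is the Ernst equation \eqref{ernst}.

\subsection{Moving the twist fields}

On the functions $\phi_\nu$ and $\bar\phi_\nu$, the derivative $\p_p$ acts as $\frac12\p_\xi$ in the channels at $w_p$ and as zero in the others. The derivative $\p_w$ acts as $-\frac12\p_\xi$ in all channels. The solution $\p_p\psi+(\p_w\psi)\Pi_p$ therefore has coefficients
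\[
\p_pc_\nu+\frac{\nu+1}2[\Pi_p,c_{\nu+1}],\qquad
\p_p\tilde c_\nu+\frac{m^2}{2\nu}[\Pi_p,\tilde c_{\nu-1}] .
\]
It is tame because $\rho$ is diagonal, and its coefficient $c_{\alpha-1}$ is $\rho([\Pi_p,\Theta]-\kappa\Pi_p)$. Comparing the coefficients $\tilde c_{1-\alpha}$ gives
\begin{equation}\label{Jp}
J^{-1}\p_pJ=[\Pi_p,\Theta]-\kappa\Pi_p .
\end{equation}

Next put $\tilde\Pi_q=J^{-1}\Pi_qJ=b^{-1}\Pi_qb$ and consider $\bar\p_q\psi+(\p_{\bar w}\psi)\tilde\Pi_q$. Its coefficient $\tilde c_{-\alpha}$ is $\frac12(1-\alpha)(\Pi_qb-b\tilde\Pi_q)=0$, and its coefficient $c_{\alpha-1}$ is $\bar\p_q\rho=0$. So this solution vanishes. Its coefficient $c_\alpha$ is $\bar\p_qc_\alpha+\frac12m^2\alpha^{-1}(\Pi_q\rho-\rho\tilde\Pi_q)$, whence
\begin{equation}\label{Thetaq}
\bar\p_q\Theta=\frac{m^2}4(\tilde\Pi_q-\Pi_q).
\end{equation}
Equations \eqref{Jp} and \eqref{Thetaq} give the first equation in \eqref{pos}.

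\section{Correlation functions}\label{sec:cor}

\subsection{Dependence on the mass}

Let $H$ be the operator of the quadratic form $\|\nabla u\|^2$ on $\HH$, and let $R=(H+m^2)^{-1}$. In this subsection $D_\pm^*$ denotes the adjoint of the restriction of $D_\pm$ to $\HH$, so that $H=D_+^*D_+=D_-^*D_-$. Let $P$ be the orthogonal projection on the span of $W$.

For $u\in\HH$ put $\iota_1u=(mu,D_+u)$ and $\iota_2u=(D_-u,mu)$. A square-integrable pair solves \eqref{dirac} exactly when it is orthogonal to the ranges of $\iota_1$ and $\iota_2$. Moreover $\bra\iota_iu,\iota_ku'\ket=\delta_{ik}(\bra\nabla u,\nabla u'\ket+m^2\bra u,u'\ket)$. Hence
\begin{equation}\label{proj}
1-P=\iota_1R\,\iota_1^*+\iota_2R\,\iota_2^* .
\end{equation}

The diagonal blocks of $G$ are $mR$ and $m(D_+D_+^*+m^2)^{-1}=m^{-1}(1-D_+RD_+^*)$. By \eqref{proj}, the second block equals $mR+m^{-1}P_{22}$. Let $R_0=K_0(m|w-w'|)/2\pi$ be the resolvent of the plane, and put $s(w)=\tr(R-R_0)(w,w)$. Then
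\begin{equation}\label{tsplit}
t_\emptyset(w)=2m\,s(w)+m^{-1}\tr P_{22}(w,w).
\end{equation}
By \eqref{AB}, the integral of $\tr P_{22}(w,w)$ is $\tr A$. It remains to integrate $s$.

Away from the twist fields, the kernel $Q(w,w')=(R-R_0)(w,w')$ is smooth near the diagonal and is annihilated by $\Delta-m^2$ in each variable. In \eqref{proj} the contribution of $R_0$ cancels the identity operator. This leaves
\[
\tr P(w,w)=-2\tr\,(m^2+\nabla_w\cdot\nabla_{w'})Q\big|_{w'=w}=-\Delta s(w).
\]
Appendix \ref{app:diag} shows that each channel contributes $\frac1{2\pi}\log|w-a_j|+O(1)$ to $s$ near $a_j$. It also shows that $s$ tends exponentially to constants $s_\pm$ at the two ends. As distributions on the cylinder, we obtain
\begin{equation}\label{laplace}
\Delta s=\sum_{j=1}^r\delta_{a_j}-\tr P(w,w).
\end{equation}
We multiply by $x^2/2$ and integrate by parts. The jump of the subtraction at $x=0$ does not contribute, because $x^2$ has a double zero there. Thus
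\begin{equation}\label{ints}
\int(s-s_{{\rm sgn}\,x})\,dx\,dy=\tfrac12\big(\tr X^2-\Tr(x^2P)\big).
\end{equation}

To evaluate the last term, note that \eqref{proj} gives $\bra Z,(1-P)Z\ket=\bra\Di Z,R\,\Di Z\ket$ for $Z\in\HH_+\oplus\HH_-$, where $R$ acts on each component. For $Z=xW$ we have $\Di Z=-(\chi,\psi)$. For $Z=(0,\chi)$ we have $\Di Z=m(-\psi,\chi)$. With $Y=\bra\psi,R\psi\ket+\bra\chi,R\chi\ket$ and \eqref{AB}, these two choices give
\[
\bra W,x^2W\ket-JB^2=Y,\qquad JA-JA^2=m^2Y .
\]
Eliminating $Y$,
\[
\Tr(x^2P)=\tr\big(J^{-1}\bra W,x^2W\ket\big)=\tr B^2+m^{-2}\tr(A-A^2).
\]
Inserting this in \eqref{ints} and \eqref{tsplit}, we arrive at
\[
m\p_m\log\tau=m^2\tr(X^2-B^2)-\tr(A-A^2)+\tr A .
\]
This is the first equation in \eqref{taueq}. By \eqref{large} its right-hand side is $\tr\alpha^2+O(e^{-cm})$, so the clustering normalisation exists, and
\begin{equation}\label{tauint}
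\tau=\prod_{j=1}^r\mathsf c_{\alpha_j}m^{\alpha_j^2}\;
\exp\Big(-\int_m^\infty\frac{dm'}{m'}\big[\tr(A^2-\alpha^2)-m'^2\tr(B^2-X^2)\big]\Big).
\end{equation}

\subsection{Shifted twist parameters}

Let $W_S$ consist of the columns of $W$ in $S$. Let $\ell_S$ denote the components of $\ell$ in $S$, and put $\ell_{SS}=\ell_S(W_S)$. This matrix is invertible because $J>0$. The conditions \eqref{domS} show that
\[
G_Sf=Gf-W_S\,\ell_{SS}^{-1}\,\ell_S(Gf).
\]
The difference $G_S-G$ has finite rank. Since $\p_mW=-GW$, its trace is
\[
-\tr\big(\ell_{SS}^{-1}\,\ell_S(GW_S)\big)=\p_m\log\det\ell_{SS}=\p_m\log\det\Lambda_S .
\]
So $\tau_S/(\tau\det\Lambda_S)$ does not depend on $m$. By \eqref{large}, \eqref{Linf} and \eqref{rec}, it tends to $1$ as $m\to\infty$. Hence $\tau_S=\tau\det\Lambda_S$.

\subsection{Dependence on the chemical potential and on the positions}

The definitions \eqref{defJ} imply $\p_\kappa A=m\p_mB-2[A,B]$. Together with \eqref{ernstAB}, this gives
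\[
\p_\kappa\big(m^{-1}\tr A^2-m\tr B^2\big)=2\,\p_m\tr(AB).
\]
We integrate over an interval of $\kappa$ and over masses from $m$ to $\infty$, using \eqref{large}. The result is the second equation in \eqref{taueq}.

For complex $\kappa$, its imaginary part adds to $\Di$ a Hermitian term of norm $|{\rm Im}\,\kappa|$. So every $G_S$ exists and is holomorphic for $|{\rm Im}\,\kappa|<m$. In this strip $\Lambda$ is holomorphic. Its principal minors do not vanish there, since otherwise $\Di$ would have a kernel on one of the domains \eqref{domS}. The second equation in \eqref{taueq} then continues $\tau$ to the strip, and all the identities persist. This completes the proof of Theorem \ref{th1}.

For the positions, put $C_p=J^{-1}\p_pJ$. Equations \eqref{Jp}, \eqref{Thetam} and \eqref{Thetak} give $\p_mC_p=m[\Pi_p,B]$ and $\p_\kappa C_p=-[\Pi_p,A]-\Pi_p$. Therefore
\begin{align*}
\p_p\tr A^2&=-m\tr(A\,\p_mC_p)=-m^2\tr(A[\Pi_p,B]),\\
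\p_p\tr B^2&=-\tr(B\,\p_\kappa C_p)=\tr(B[\Pi_p,A])+\tr(\Pi_pB),
\end{align*}
while $\p_p\tr X^2=\tr(\Pi_pX)$. The two commutator terms cancel in \eqref{taueq}, which leaves
\[
\p_p\p_m\log\tau=-m\tr\big(\Pi_p(B-X)\big)=-\p_m\tr(\Pi_p\Theta).
\]
By \eqref{large} we may differentiate \eqref{tauint} under the integral, and we obtain
\[
\p_p\log\tau=-\tr(\Pi_p\Theta).
\]
This is the usual form of the derivative of a tau function \cite{SMJ,Pal}. With \eqref{Thetaq} it gives the second equation in \eqref{pos}, and Theorem \ref{th3} is proved.

\section{Boundary conditions}\label{sec:bc}

\subsection{The massless limit}

Property (i) holds because \eqref{kms} is periodic in $\kappa$. Property (ii) then follows from \eqref{large}. For the other two we use a variational principle. Since $W$ is orthogonal to the range of $\iota_1$,
\begin{equation}\label{var}
v^\dag Jv=\min\big\{\|u\|^2+m^{-2}\|D_+u\|^2\ :\ u\in\HH_+,\ \rho(u)=e^{-\kappa a}v\big\}.
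\end{equation}
The map $\rho$ is bounded in the graph norm of $D_+$ and has a bounded right inverse, locally uniformly in $\kappa$. This gives (iii).

Now define
\[
V(\kappa)=\big\{e^{\kappa a}\rho(u)\ :\ u\in\HH_+,\ D_+u=0\big\}.
\]
Writing $u=e^{-\kappa w}g$, we see that $V(\kappa)$ consists of the vectors $\rho(g)$, where $g$ is a holomorphic section of the bundle at $\kappa=0$ with $e^{-\kappa x}g\in L^2$. At each end of the cylinder, $g$ is a series in functions $e^{\lambda w}$, with $\lambda$ in a discrete real set. The elements of these two sets are the exceptional values of $\kappa$. They are the values for which the holonomy around one of the ends has the eigenvalue $1$. Square integrability means $\lambda>\kappa$ on the left and $\lambda<\kappa$ on the right, so $V(\kappa)$ is constant between exceptional values.

Let $\kappa$ be non-exceptional. Then $H\ge\delta$ for some $\delta>0$. Indeed, $\|\nabla u\|$ controls the norm of $u$ on the two ends, because $\p_y$ has no zero mode there. It controls the norm on the bounded region in between, by integrating $|\p_x|u||\le|\nabla u|$ from one end.

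For $u$ as in \eqref{var}, put $u'=D_-H^{-1}D_+u$. Then $D_+(u+u')=0$ and $\|u'\|\le\delta^{-1/2}\|D_+u\|$. It follows that
\[
\dist(v,V(\kappa))\le|e^{\kappa a}\rho(u')|\le C\|D_+u\| .
\]
Together with (iii), this is the lower bound in (iv). For the upper bound, split $v$ orthogonally as $v_V+v_\perp$ with $v_V\in V(\kappa)$. In \eqref{var}, use a holomorphic section for $v_V$ and the bounded right inverse of $\rho$ for $v_\perp$.

\subsection{Uniqueness}

Regard $m$ and $\kappa$ as the radial and axial cylindrical coordinates on $\R^3$. Then \eqref{ernst} reads ${\rm div}(J^{-1}\nabla J)=0$. It says that $J$ is a harmonic map from $\R^3$ minus the axis into the positive Hermitian matrices. This target is complete, simply connected and of non-positive curvature. Its distance $d(J,J')$ is the Euclidean norm of the vector of logarithms of the eigenvalues of $J^{-1}J'$. We use the theorem that the distance between two harmonic maps into such a space is subharmonic \cite{SY}.

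Let $J$ and $J'$ both solve \eqref{ernst} and satisfy (i)--(iv). By (i), $d(J,J')$ is periodic in $\kappa$. Its average over a period,
\[
\bar d(m)=\frac\beta{2\pi}\int_0^{2\pi/\beta}d(J,J')\,d\kappa ,
\]
is a radial subharmonic function in the plane, hence a convex function of $\log m$.

By (iii), $d(J,J')\le C(1+|\log m|)$ for $m\le1$. By (iv), $d(J,J')$ stays bounded as $m\to0$ for almost every $\kappa$. Dominated convergence gives $\bar d=o(|\log m|)$ as $m\to0$. A convex function of $\log m$ with this property is non-decreasing. But $\bar d\ge0$, and $\bar d\to0$ as $m\to\infty$ by (ii). Hence $\bar d=0$ and $J=J'$. This proves Theorem \ref{th2}.

\subsection{$U(1)$ twist fields}

Let $N=1$, so that $r=n$, and put $\gamma=\sum_j\alpha_j$. Dividing a holomorphic section $g$ by $\prod_k(1-e^{2\pi(w-a_k)/\beta})^{\alpha_k-1}$ leaves an antiperiodic entire function. Expanding it in the functions $e^{\lambda w}$, we find that $V(\kappa)$ has the basis of vectors $v_\lambda$ with components
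\begin{equation}\label{rodvec}
(v_\lambda)_j=\Big(\frac{4\pi}\beta\Big)^{\alpha_j-1}e^{\lambda a_j}\prod_{k\ne j}\big(1-e^{2\pi(a_j-a_k)/\beta}\big)^{\alpha_k-1},
\end{equation}
where
\[
\lambda\in\frac{2\pi}\beta\Big(\Z+\frac12\Big),\qquad \kappa<\lambda<\kappa+\frac{2\pi}\beta(n-\gamma).
\]
The powers are on their principal branches. If $a_j$ lies on the cut of $a_k$, a choice of side only changes the phase of $e_j$.

\paragraph{The determinant.}
The trace of \eqref{ernst} shows that $\log(\det\Lambda/\det\Lambda_\infty)$ is harmonic. It is periodic in $\kappa$ and decays as $m\to\infty$, so it is a Fourier series with coefficients proportional to $K_0(|k|\beta m)$, $k\ne0$. By (iv) it behaves as $-2(n-\dim V(\kappa)-\gamma)\log m$ when $m\to0$. Here $n-\dim V(\kappa)$ is the number of half-integers between $\beta\kappa/2\pi-\gamma$ and $\beta\kappa/2\pi$. Property (iii) allows us to take Fourier coefficients of this asymptotic relation. The result is
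\begin{equation}\label{det}
\det\Lambda=e^{2h}\det\Lambda_\infty,\qquad
h=2\sum_{k\ge1}(-1)^k\,\frac{\sin\pi k\gamma}{\pi k}\,\cos k(\beta\kappa-\pi\gamma)\;K_0(k\beta m).
\end{equation}

\paragraph{One field.}
For $n=1$ this is the whole solution. Taking $a_1=0$ and $\gamma=\alpha\in(0,1)$, we have $A=\alpha-m\p_mh$ and $B=-\p_\kappa h$. Equation \eqref{tauint} gives the thermal expectation value
\[
\bra\sigma_\alpha\ket=\mathsf c_\alpha m^{\alpha^2}
\exp\Big(-2\alpha h-\int_m^\infty\big[(\p_{m'}h)^2-(\p_\kappa h)^2\big]\,m'\,dm'\Big).
\]
Here $h$ is the potential of a periodic array of rods on the axis, as in the periodic Schwarzschild solution \cite{Myers,KN}.

\paragraph{Two opposite fields.}
Take $\alpha_1=\alpha$ and $\alpha_2=1-\alpha$. Then
\[
\bra\sigma_\alpha(a_1)\sigma_{-\alpha}(a_2)\ket=\tau\Lambda_{22}.
\]
Equation \eqref{det} gives $\det\Lambda=1$, and $V(\kappa)$ is spanned by a single vector \eqref{rodvec}.

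At equal times we may take $a_1$ and $a_2$ real and choose the phases of the $e_j$ so that these vectors are real. The complex conjugate of $J$ then satisfies the conditions of Theorem \ref{th2}, so $J$ is real. Writing
\[
m\,e^{\kappa(a_1+a_2)}J=\frac1u\begin{pmatrix}1&\omega\\ \omega&u^2+\omega^2\end{pmatrix},\qquad \mathcal E=u+i\omega ,
\]
equation \eqref{ernst} takes Ernst's original scalar form
\[
({\rm Re}\,\mathcal E)\Big(\p_m^2+\frac1m\p_m+\p_\kappa^2\Big)\mathcal E=(\p_m\mathcal E)^2+(\p_\kappa\mathcal E)^2 .
\]
This is a closed equation for the equal-time two-point function, for every $\alpha\in(0,1)$.

\paragraph{The equations of Doyon and Silk.}
For $-1<\alpha<0$ and $\alpha_1=\alpha_2=\alpha+1$, the functions of \cite{DS} are
\[
\bra\sigma_{\alpha+1}\sigma_{\alpha+1}\ket=\tau,\qquad
\bra\sigma_\alpha\sigma_{\alpha+1}\ket=\tau\Lambda_{11},\qquad
\bra\sigma_\alpha\sigma_\alpha\ket=\tau\det\Lambda .
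\]
They found that the first and the last are proportional. Equation \eqref{det} explains this: $h$ vanishes when $\gamma$ is an integer, which is their condition $2\alpha\in\Z$. It also gives the thermal correction for other values of $\alpha$.

In their parity-invariant case we have $\alpha_1=\alpha_2=\frac12$ and $\kappa=0$. The map $(\psi,\chi)\mapsto(\bar\chi,\bar\psi)$ then preserves admissible solutions, so $\Lambda\bar\Lambda=1$. Hence $\Lambda=e^{\vartheta\sigma_y}$, with $\vartheta$ real and $\sigma_y$ the Pauli matrix. Equations \eqref{pos} reduce to
\[
4\p_1\bar\p_1\vartheta=\frac{m^2}2\sinh2\vartheta,\qquad
4\p_1\bar\p_1\log\tau=\frac{m^2}2(1-\cosh2\vartheta).
\]
These are the equations of \cite{DS}, and Theorem \ref{th2} specifies their solution.

\section{Other translation-invariant states}\label{sec:gge}

The symmetries \eqref{LL} do not rely on the KMS condition. Consider Gaussian states on the line in which all $N$ copies have particle and antiparticle occupation numbers
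\begin{equation}\label{family}
n_\pm(\theta)=f_\pm\big(me^\theta\mp\mu_1,\;me^{-\theta}\mp\mu_2\big).
\end{equation}
We assume that $f_\pm$ are smooth, and that $n_\pm$ have compact support in the rapidity $\theta$, locally uniformly in the parameters. Any pair of smooth, compactly supported occupation numbers belongs to such a family, and no parity invariance is assumed. We put $\kappa_i=-i\mu_i/2$ and replace $\p_\kappa$ by $\p_{\kappa_1}$ in $L$ and by $\p_{\kappa_2}$ in $\bar L$. We also assume that the total twist is trivial, so that the bundle is trivial outside a disc in the plane.

The mode expansions of \cite{DS} give $\bra\Psi_R^\dag(w)\Psi_L(0)\ket=imK(w)$, where
\[
K=2K_0(m|w|)-\mathcal N,\qquad
\mathcal N=\int_{\R}\frac{dt}{|t|}\,f\,\varepsilon_t,\qquad \varepsilon_t=e^{\frac i2(tw-m^2\bar w/t)}.
\]
Here $t=\pm me^\theta$, and $f=n_\pm(\theta)$ is a function of $t-\mu_1$ and $m^2/t-\mu_2$. The other propagators are derivatives or multiples of $K$, and $(m^2-\Delta)K=4\pi\delta$. By Wick's theorem, the correlation function of $\Psi^\dag_R(w)$ with fields in a bounded region equals $K*\zeta$ for large $|w|$, where $\zeta$ is a compactly supported distribution. We now call a tame solution admissible if it has this form at infinity.

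To construct such solutions, let $\eta$ be a smooth function equal to $0$ on a disc containing the twist fields and to $1$ outside a larger disc. For admissible $\psi$ put $\zeta=-[\Delta,\eta]\psi/4\pi$, which is supported in an annulus. Then $\eta\psi=K*\zeta$, because $K*(m^2-\Delta)$ acts as $4\pi$ on compactly supported distributions. So $\psi+\eta\,\mathcal N*\zeta$ decays, and
\[
\psi=\psi_{\rm vac}-\eta\,\mathcal N*\zeta-R\,[\Delta,\eta](\mathcal N*\zeta).
\]
Here $\psi_{\rm vac}$ is the decaying solution with the same coefficient $\rho$. Both $\psi_{\rm vac}$ and $R$ are constructed on the plane exactly as they were on the cylinder.

Applying $-[\Delta,\eta]/4\pi$ gives a Fredholm equation $\zeta=\zeta_{\rm vac}+\mathcal T\zeta$ on the annulus. The operator $\mathcal T$ is smoothing and depends smoothly on all parameters. Conversely, every solution $\zeta$ gives an admissible $\psi$. Wherever $1-\mathcal T$ is invertible, admissible solutions are therefore determined by $\rho$ and depend smoothly on the parameters, and $\ell=\Lambda\rho$ defines $\Lambda$.

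We call the parameters regular if both $1-\mathcal T$ and $\Lambda$ are invertible. This is an open condition, and it holds in the vacuum. If the occupation numbers are multiplied by a constant, the analytic Fredholm theorem shows that it fails only for isolated values of that constant.

\begin{theorem}\label{th4}
For regular parameters, the matrix $J=m^{-1}e^{-\kappa_2\bar a}\Lambda e^{-\kappa_1a}$ satisfies the first equation in \eqref{pos} and the rotationally symmetric form of Yang's equation \cite{Yang},
\begin{equation}\label{yang}
\p_m\big(mJ^{-1}\p_mJ\big)+m\,\p_{\kappa_1}\big(J^{-1}\p_{\kappa_2}J\big)=0 .
\end{equation}
If the occupation numbers depend only on $m\cosh\theta\mp\mu$, with $\mu=(\mu_1+\mu_2)/2$, then the matrix \eqref{defJ} with $\kappa=-i\mu$ satisfies the Ernst equation \eqref{ernst}.
\end{theorem}

\begin{proof}
We first show that $LK=\bar LK=0$. This is clear for $K_0(m|w|)$. Let $f_1$ and $f_2$ be the derivatives of $f$ with respect to its two arguments. Then
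\begin{align*}
L(f\varepsilon_t)&=\big(2tf_1-2m^2t^{-1}f_2\big)\varepsilon_t+2f\,t\p_t\varepsilon_t=2t\p_t(f\varepsilon_t),\\
\bar L(f\varepsilon_t)&=\big(2m^2t^{-1}f_2-m\p_mf\big)\varepsilon_t=0 .
\end{align*}
The first expression integrates to zero against $dt/|t|$, so $L\mathcal N=\bar L\mathcal N=0$. It follows that
\[
L(K*\zeta)=K*\big(D_-(\p_{\kappa_1}+w)\zeta-m\p_m\zeta\big),
\]
and similarly for $\bar L$. The condition at infinity is thus preserved by $L$ and $\bar L$. It is evidently preserved by $D_\pm$, $\p_p$ and $\bar\p_p$.

Section \ref{sec:ward} now applies with $\rho=e^{-\kappa_1a}$, with $\Theta=\frac12\alpha\rho^{-1}c_\alpha$, and with $e^{\kappa_2\bar a}$ in the definition of $b$. The only changes are that $\kappa_1$ appears in \eqref{Jp}, and that $(\bar a-\p_{\kappa_2})\rho=\bar a\rho$. We obtain the first equation in \eqref{pos}, together with
\[
\p_{\kappa_1}\Theta=\alpha+\frac m2J^{-1}\p_mJ,\qquad
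\p_m\Theta=-\frac m2\big(J^{-1}\p_{\kappa_2}J+\bar a\big).
\]
The compatibility condition of these two equations is \eqref{yang}.

In the last case of the theorem, $\Lambda$ depends on $\kappa_1$ and $\kappa_2$ only through $\kappa=\kappa_1+\kappa_2$. Then $J=e^{\kappa_1\bar a}J'e^{\kappa_2a}$, where $J'$ is the matrix \eqref{defJ}. Substituting this in \eqref{yang} gives \eqref{ernst} for $J'$.
\end{proof}

\section{Summary and perspectives}\label{sec:sum}

In a Gibbs state, the correlation functions of any number of abelian or nonabelian twist fields are given by the quadrature \eqref{tauint}. The matrix that enters it is the unique solution of the Ernst equation \eqref{ernst} with the boundary conditions of Theorem \ref{th2}. The only input is the set of vacuum expectation values and the zero modes of the massless theory. The R\'enyi entropies of integer order of a union of intervals are products of such $U(1)$ correlation functions \cite{CFH}, so the result applies to them at finite mass and temperature.

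Several cases remain open. For the states of Section \ref{sec:gge} we have proved the equations for $J$, but not the analogues of \eqref{taueq} or of the uniqueness theorem. We have not treated states with pairing, boundary states, or twist parameters outside $(-1,1)$. For real chemical potential the Ernst equation is hyperbolic, and the thresholds $\mu=\pm m$ are among its characteristics. It would be interesting to follow the Gibbs solution across them.

On a torus there are two holonomy parameters, and we expect \eqref{yang} to be the relevant equation. Our derivation of \eqref{taueq} used the non-compact coordinate $x$, so a different argument is needed there. Finally, for nonabelian twist fields the subspaces $V(\kappa)$ are determined by a Fuchsian system. When this system is hypergeometric, the boundary conditions should be as explicit as in the $U(1)$ case.

\appendix

\section{The twisted Dirac operator}

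\subsection{Domains and Green's formula}\label{app:dom}

For smooth sections with compact support away from the twist fields, flatness gives $\|D_\pm u\|=\|\nabla u\|$. So $\HH$ is the domain of the closure of both $D_+$ and $D_-$, and $\HH_\mp$ is the domain of the adjoint of $D_\pm|_{\HH}$.

The orthogonal complement of $\HH$ in $\HH_+$, for the graph norm, consists of the solutions of $\Delta u=u$ with $u$ and $D_+u$ in $L^2$. These solutions are tame. In \eqref{expansion}, every allowed term other than $\rho_j\xi^{\alpha_j-1}$ has a square-integrable gradient. Since points have zero capacity, such terms belong locally to $\HH$. This proves the decomposition of $\HH_+$ stated in Section \ref{sec:canon}. The functionals $\rho_j$ are continuous, because they vanish on the closed subspace $\HH$ of finite codimension. The argument for $\HH_-$ is the same.

Both sides of \eqref{green} vanish if $u$ or $v$ lies in $\HH$. For the singular terms, the integrand on the left is $D_+(v^\dag u)$, with $v^\dag u=\sum_j\bar\ell_j\rho_j/\xi$ near a twist field. By Stokes' theorem each channel contributes $4\pi\bar\ell_j\rho_j$ to the integral, which gives \eqref{green}.

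\subsection{The resolvent on the diagonal}\label{app:diag}

Let $w_0$ be at a small distance $\epsilon$ from $a_j$, and let $\Omega$ be the disc of radius $\epsilon/2$ around $w_0$. The angular momenta in channel $j$ lie in $\alpha_j+\Z$. This gives the Hardy inequality $\|u_j\|_{L^2(\Omega)}\le C\epsilon\|\nabla u\|$ for $u\in\HH$. Hence the $jj$ entry of $R$, restricted to $\Omega$, has operator norm $O(\epsilon^2)$.

On $\Omega\times\Omega$, the kernel
\[
k(w,w')=R_0(w,w')+\frac1{2\pi}\log(m\epsilon)\,I_0(m|w-w'|)
\]
is $O\big(1+\big|\log(|w-w'|/\epsilon)\big|\big)$, so its operator norm is also $O(\epsilon^2)$. The difference $R_{jj}-k$ is annihilated by $\Delta-m^2$ in each variable. By the mean value property, its value at $(w_0,w_0)$ is bounded by its operator norm divided by the area of $\Omega$, and is therefore $O(1)$. Thus
\[
(R_{jj}-R_0)(w_0,w_0)=\frac1{2\pi}\log\epsilon+O(1).
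\]
In the untwisted components the puncture is removable and $R-R_0$ is smooth.

The density $\tr P(w,w)$ lies locally in $L^q$ for some $q>1$, so its logarithmic potential is locally bounded. Subtracting this potential and the logarithms from $s$ leaves a bounded harmonic function on a punctured disc. Its singularity is removable, which proves \eqref{laplace}.

At either end, compare $R$ with the resolvent of the unpunctured cylinder that has the holonomy of that end. Restricted to the end, the difference is a bounded operator whose kernel is annihilated by $\Delta-m^2$ in each variable. Fourier expansion in $y$ and $y'$ shows that this kernel and its derivatives are $O(e^{-m(|x|+|x'|)})$. The comparison resolvent is translation invariant, so $s$ tends exponentially to a constant at each end.

\end{document}
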